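\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Def}{Def}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Mb{\overline{M}}

\begin{document}

\title[Connected components of the singular locus of $M_g$]{The connected components of the singular locus of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the singular locus of the moduli space $M_g$ for every $g\geq 4$. One of them contains the hyperelliptic curves. Each of the others is irreducible and consists of curves whose automorphism groups are cyclic of prime power order, and we list them by an explicit arithmetic rule. Their number is $4^{(1+o(1))\sqrt{2g}}$, and almost every irreducible component of the singular locus is disjoint from all the others. We also find the connected components of the branch locus in Teichm\"uller space and of the singular locus of the moduli space of stable curves.
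\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The following notation is used throughout.

\smallskip\noindent
$X$ a compact Riemann surface of genus $g\geq3$\\
$\aut(X)$ its group of analytic automorphisms\\
$p,q$ prime numbers, $\F_p=\Z/p\Z$\\
$(a \bmod q)$ the remainder of $a$, in $\{0,\dots,q-1\}$\\
$M_g$, $\Mb_g$ the moduli spaces of smooth and of stable complex curves\\
$T_g$ the Teichm\"uller space, $\Mod_g$ the mapping class group\\
$S_g=\{[X]\in M_g:\aut(X)\neq1\}$, the singular locus of $M_g$ when $g\geq4$\\
$P_g$ the connected component of $S_g$ containing the hyperelliptic curves
\smallskip

Suppose that $\F_p$ acts on $X$ with quotient of genus $h$, and that $m_c$ of the branch points have monodromy $c\in\F_p^*$. With $n=\sum_c m_c$, we have
\begin{equation}\label{e1}
\sum_c c\,m_c=0 \ \text{ in }\F_p,\qquad 2g=2ph+(n-2)(p-1).
\end{equation}
We call a solution $(p,h,m)$ of \eqref{e1} in non-negative integers a \emph{datum}. Its class $\tau$ under the substitutions $(m_c)\mapsto(m_{uc})$, $u\in\F_p^*$, is a \emph{type}. The surfaces with an action of type $\tau$ form a closed irreducible subvariety $S(\tau)$, and $S_g$ is the union of these finitely many subvarieties. Cornalba \cite{C} decided which of them are irreducible components of $S_g$.

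The connected components are harder to find, because they depend on the special members of $S(\tau)$ and not only on the general one. Kulkarni \cite{K} found the isolated points. Urz\'ua \cite{U} classified the surfaces with an automorphism of prime order $g+1$, counted the one dimensional irreducible components, and described how they meet the rest of $S_g$. Connected components of dimension one were studied by Costa and Izquierdo \cite{C-I}. Bartolini and Izquierdo \cite{B-I} proved that all the loci with $p=2$ or $3$ lie in $P_g$. Bartolini, Costa and Izquierdo proved that $S_g$ is connected exactly for $g=3,4,7,13,17,19,59$ \cite{BCI1}. In \cite{BCI2} they constructed isolated loci with $h=0$ in every dimension, and deduced that the number of connected components is unbounded along a suitable sequence of genera.

Here we find all the connected components in every genus. For a prime $q$, put
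$$r_q(m)=\sum_c\,(m_c\bmod q).$$
Let $f_q(h)$ be the largest integer $f\geq0$, $f\neq1$, such that $2h=2qk+(f-2)(q-1)$ for some integer $k\geq0$, and put $f_q(h)=-1$ if there is none. By Riemann's existence theorem, this is the largest number of fixed points of an automorphism of order $q$ in genus $h$. In particular
\begin{equation}\label{e2}
f_2(h)=2h+2,\qquad f_q(h)\leq 2+\frac{2h}{q-1}.
\end{equation}
We say that the type of $(p,h,m)$ is \emph{isolated} if $p\geq5$ and none of the following holds.
\begin{itemize}
\item[(a)] $r_q(m)\leq f_q(h)$ for some prime $q\neq p$.
\item[(b)] There is $u\in\F_p^*$ of prime order $q$, with $f_q(h)\geq0$, such that $m_{uc}=m_c$ for all $c$.
\item[(c)] $p$ divides every $m_c$, and either $h=0$, or $h=1$ and $\sum_c c\,(m_c/p)=0$ in $\F_p$.
\end{itemize}

\begin{teo}\label{t1}
Let $g\geq3$. The map $\tau\mapsto S(\tau)$ is a bijection from the isolated types to the connected components of $S_g$ other than $P_g$. Every surface in such a component has a cyclic $p$-group as its full automorphism group.
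\end{teo}

Thus, as soon as two irreducible components of $S_g$ meet, both lie in $P_g$. Likewise, a surface whose automorphism group is not cyclic of prime power order can be deformed to a hyperelliptic one through surfaces with automorphisms. The main step is Prop.~\ref{p5}. When two automorphisms of different prime orders commute, we change the monodromy of one of them while keeping the type of the other, and we can do this so as to reach a locus which contains a surface with an involution.

Theorem~\ref{t1} is proved in sections \ref{s2}--\ref{s5}. In section~\ref{s6} we give an asymptotic formula for the number of connected components. There are $4^{(1+o(1))\sqrt{2g}}$ of them, while $P_g$ has only $(1+\sqrt2)^{(2+o(1))\sqrt g}$ irreducible components. In section~\ref{s7} we find the connected components of the branch locus in $T_g$. In section~\ref{s8} we prove that for $g\geq 4$ the singular locus of $\Mb_g$ has only one connected component of positive dimension, and that it is connected exactly when none of $2g+1$, $2g-1$, $2g-3$ is prime. Section~\ref{s9} and the appendix contain examples.

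\section{The framework}\label{s2}

We collect the standard facts that we need. Let a finite group $G$ act on $X$. The stabilizer of a point is cyclic. If its order is $e>1$, the \emph{monodromy} at that point is the generator which rotates the tangent space by $2\pi/e$. For a subgroup of order $p$ of the stabilizer, the monodromy is the $(e/p)$-th power of this generator. When $G$ is abelian, the monodromy depends only on the branch point in $X/G$, and we also call it the \emph{label} of that point.

For abelian $G$, the labels add up to zero. Conversely, take nonzero elements of $G$ with sum zero, and $2k$ further elements attached to the handles. If together they generate $G$, they define a connected $G$-cover of a surface of genus $k$ with those labels.

By a theorem of Nielsen \cite{N}, the $\F_p$-covers with given $h$ and a given ordered list of labels are topologically equivalent. They are therefore parameterized, together with their numbered fixed points, by a connected manifold of dimension $3h-3+n$. Its image $S(\tau)$ is closed and irreducible of that dimension \cite{C,Ca}. If $3h-3+n\geq4$, the general member of $S(\tau)$ has exactly $p$ automorphisms \cite{S,C}. Hence such types give pairwise distinct irreducible components of $S_g$.

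We will use the following elementary fact several times:
\begin{equation}\label{e3}
\begin{gathered}
\text{if $q$ is odd and $k\geq2$,}\\
\text{every element of $\F_q$ is a sum of $k$ nonzero elements.}
\end{gathered}
\end{equation}

\section{Involutions and symmetric branch sets}\label{s3}

The first proposition is due to Bartolini and Izquierdo \cite{B-I}. We include a short proof.

\begin{prop}\label{p1}
Every surface with an involution lies in $P_g$.
\end{prop}

\begin{proof}
The type of an involution is determined by its number $2r$ of fixed points, where $0\leq r\leq g+1$ and $r\equiv g+1\pmod2$. Let $\epsilon\in\{0,1\}$ be the smallest such $r$. For $r>\epsilon$, take an $\F_2^2$-cover of $\P^1$ in which the three nonzero labels occur $r$, $\epsilon$ and $g+3-r-\epsilon$ times. It exists because the three numbers have the same parity and at least two are positive. It has genus $g$, and it has involutions with $2r$ and $2\epsilon$ fixed points. So the locus for $\epsilon$ meets all the loci with $p=2$, including the hyperelliptic one.
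\end{proof}

\begin{prop}\label{p2}
Let $p$ be odd and $n>0$. If {\rm(a)} or {\rm(b)} holds for the prime $q$, then $S(\tau)$ contains a surface with a group of automorphisms of order $pq$.
\end{prop}

\begin{proof}
Take a surface $Y$ of genus $h$ with an automorphism $\sigma$ of order $q$ having $f_q(h)$ fixed points. In case (a), put $u=1$, and for each $c$ give the label $c$ to $\lfloor m_c/q\rfloor$ free orbits of $\sigma$ and to $(m_c\bmod q)$ fixed points. In case (b), for each coset $c\langle u\rangle$ choose $m_c$ free orbits $\{\sigma^ib\}$, and give $\sigma^ib$ the label $u^ic$. All the orbits are chosen disjoint. We obtain a $\sigma$-invariant set $B$ with labels $a:B\to\F_p^*$ of multiplicities $m_c$, such that $a(\sigma b)=u\,a(b)$.

The labels add up to zero, so exactly $p^{2h}$ homomorphisms $\phi:H_1(Y\setminus B,\Z)\to\F_p$ send the loop around each $b$ to $a(b)$. The map $\phi\mapsto u^{-1}\sigma^*\phi$ permutes them, and its order divides $q$. Since $q\neq p$, it fixes some $\phi$. The cover defined by $\phi$ is connected and of type $\tau$. As $\sigma$ preserves $\ker\phi$, it lifts to this cover, and the lifts of its powers form a group of order $pq$.
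\end{proof}

\begin{prop}\label{p3}
Let $p$ be odd. If $r_2(m)\leq2h+2$, then $S(\tau)\subset P_g$.
\end{prop}

\begin{proof}
Since $S(\tau)$ is connected, by Prop.~\ref{p1} it suffices to find a member with an involution. For $n>0$, use Prop.~\ref{p2} with $q=2$. For $n=0$, take a hyperelliptic quotient $Y$. Its involution acts as $-1$ on homology, and so it lifts to every unramified $\F_p$-cover. The lifts generate a group of order $2p$.
\end{proof}

\section{Changing the monodromy}\label{s4}

We first treat subgroups which are their own normalizers. The estimate below follows the one used by Catanese \cite[\S3]{Ca} for the general member of $S(\tau)$. For $h=0$, see also \cite{W}.

\begin{prop}\label{p4}
Let $K\subsetneq G\subset\aut(X)$, where $K$ has odd prime order and datum $(p,h,m)$. If $K$ is its own normalizer in $G$, then $r_2(m)\leq2h+2$.
\end{prop}

\begin{proof}
We may assume $r_2(m)\geq3$, so that $n\geq3$ and $p\geq5$. Put $N=[G:K]$. The group $K$ fixes exactly one point of $G/K$, so $N\equiv1\pmod p$ and $N\geq p+1$.

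The stabilizer in $G$ of a point of $\fix(K)$ is cyclic. It therefore normalizes $K$, and so it equals $K$. It follows that an element of $G$ which takes one point of $\fix(K)$ to another also normalizes $K$. Hence these $n$ points lie in different $G$-orbits, and $X\to X/G$ has at least $n$ branch points of order $p$. Put $\delta=n(p-1)-2p>0$. The Riemann-Hurwitz formula for $K$ and for $G$ gives
$$2ph+\delta=2g-2\geq N\delta\geq(p+1)\delta .$$
Therefore $2h+2\geq\delta+2=(n-2)(p-1)\geq n\geq r_2(m)$.
\end{proof}

\begin{prop}\label{p5}
If $\aut(X)$ has a subgroup $G$ of order $pq$, with $p\neq q$, then $X$ lies in $P_g$.
\end{prop}

\begin{proof}
By Prop.~\ref{p1} we may assume that $p$ and $q$ are odd. If $G$ is not abelian, a Sylow subgroup for the smaller prime is its own normalizer, and we apply Prop.~\ref{p4} and Prop.~\ref{p3}.

Now let $G=\F_p\times\F_q$, with factors $K$ and $L$. Let $(x_i,y_i)$ be the labels of $X\to X/G$. The fixed points of $K$ and $L$ over the $i$-th branch point are as follows.
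\begin{center}
\smallskip
\begin{tabular}{|c|c|c|}
\hline
 & $K$ & $L$\\ \hline
$x_i\neq0$, $y_i=0$ & $q$ points with label $x_i$ & none\\ \hline
$x_i=0$, $y_i\neq0$ & none & $p$ points with label $y_i$\\ \hline
$x_i\neq0$, $y_i\neq0$ & one point with label $qx_i$ & one point with label $py_i$\\ \hline
\end{tabular}
\smallskip
\end{center}
Thus the type $\tau$ of $K$ depends on the $y_i$ only through the set $I=\{i:y_i\neq0\}$. If $I$ is empty, then $L$ acts freely and Prop.~\ref{p3} applies to $L$. Otherwise $|I|\geq2$, since $\sum y_i=0$.

We divide $I$ into blocks. If $|I|=2$, we use two singletons. If $|I|\geq3$, we divide each of the sets $\{i\in I:x_i=0\}$ and $\{i\in I:x_i\neq0\}$ into pairs and at most one singleton. In both cases there are at least two blocks and at most two singletons. By \eqref{e3} we can choose $z_\beta\in\F_q^*$ for each block $\beta$ so that $\sum z_\beta=0$. Put $y_i'=z_\beta/|\beta|$ for $i\in\beta$, and $y_i'=0$ for $i\notin I$.

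The elements $(x_i,y_i')$ add up to zero and have the same orders as before. Together with the old values on the handles they generate $G$, because they generate both of its factors. They define a $G$-cover $X'$ of genus $g$ on which $K$ still has type $\tau$. On $X'$, each pair contributes an even number of fixed points of $L$, all with the same label, and each singleton contributes to only one label. So the datum of $L$ on $X'$ has $r_2\leq2$, and $X'$ lies in $P_g$ by Prop.~\ref{p3}. Finally, $X$ and $X'$ both belong to the connected set $S(\tau)$.
\end{proof}

\section{The main theorem}\label{s5}

\begin{prop}\label{p6}
If $\tau$ is not isolated, then $S(\tau)\subset P_g$.
\end{prop}

\begin{proof}
Prop.~\ref{p1} covers $p=2$, and Prop.~\ref{p3} covers $p=3$ as well as $n=0$. Assume $p\geq5$ and $n>0$. If (a) or (b) holds, we apply Prop.~\ref{p2} and Prop.~\ref{p5}.

Suppose that (c) holds. We construct an $\F_p^2$-cover $X$ with $m_c/p$ branch points labelled $(c,0)$ for each $c$. If $h=0$, the base is $\P^1$, and we add two branch points with labels $(x_1,1)$ and $(x_2,-1)$. By \eqref{e3} we can take $x_1,x_2\neq0$ so that the total sum is zero. If $h=1$, the base is a torus, there are no more branch points, and the values on the handle are $(0,1)$ and $(0,0)$. In both cases the subgroup $\F_p\times0$ has datum $(p,h,m)$, so $[X]\in S(\tau)$. The subgroup $0\times\F_p$ acts freely, so $[X]\in P_g$ by Prop.~\ref{p3}.
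\end{proof}

\begin{prop}\label{p7}
If $\tau$ is isolated and $[X]\in S(\tau)$, then $\aut(X)$ is a cyclic $p$-group.
\end{prop}

\begin{proof}
Since (a) fails for $q=2$, we have
\begin{equation}\label{e4}
2h+2<r_2(m)\leq p-1 .
\end{equation}
Let $K\subset\aut(X)$ have type $\tau$, and let $N$ be its normalizer. Consider any group $G$ with $K\subset G\subset N$ and $[G:K]=q$ prime. A generator $\sigma$ of $G/K$ is an automorphism of order $q$ of $Y=X/K$. It acts on $K$ by conjugation as multiplication by some $u\in\F_p^*$ with $u^q=1$, and it takes the branch points labelled $c$ to those labelled $uc$.

If $u\neq1$, then (b) holds. If $u=1$ and $q\neq p$, then $\sigma$ fixes at least $(m_c\bmod q)$ of the points labelled $c$, and (a) holds. Hence $q=p$ and $u=1$.

Suppose that $G\simeq\F_p^2$. Stabilizers are cyclic, so $\sigma$ fixes no branch point of $X\to Y$, and $p$ divides every $m_c$. If $\sigma$ has $f$ fixed points and $Y/\langle\sigma\rangle$ has genus $k$, then $f\neq1$ and $2h=2pk+(f-2)(p-1)$. By \eqref{e4}, the only solutions are $(h,f)=(0,2)$ and $(1,0)$. In the second case, the labels of $X\to X/G$ are the elements $c\in K$ with multiplicities $m_c/p$, and they add up to zero. So (c) holds in both cases, a contradiction.

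We have shown that every such $G$ is cyclic of order $p^2$. Thus $N$ is a $p$-group and $K$ is its only subgroup of order $p$. Since $p$ is odd, $N$ is cyclic \cite[Thm.~5.4.10]{Go}. An element which normalizes $N$ also normalizes $K$, so $N$ is its own normalizer in $\aut(X)$. It is therefore a Sylow subgroup, central in its normalizer. By Burnside's theorem \cite[Thm.~7.4.3]{Go}, it has a normal complement $M$. The normalizer of $K$ in $MK$ is $MK\cap N=K$. If $M\neq1$, then Prop.~\ref{p4} contradicts \eqref{e4}. Hence $\aut(X)=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\tau$ be isolated. By Prop.~\ref{p7}, each surface in $S(\tau)$ has only one group of automorphisms of prime order. So $S(\tau)$ is disjoint from $S(\tau')$ for every $\tau'\neq\tau$. These finitely many sets are closed and connected, and hence $S(\tau)$ is a connected component different from $P_g$. All the remaining loci lie in $P_g$ by Prop.~\ref{p6}.
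\end{proof}

\begin{obs}\label{r1}
Put $d=(p-1)/2$. Equation \eqref{e1} reads $g=h+dt$, where $t=2h+n-2$. For an isolated type, \eqref{e4} and $r_2(m)\leq n$ give
$$h\leq d-2,\qquad t\geq4h+1 .$$
In particular $h$ and $n$ are determined by $g$ and $p$. They are equal to
$$h_p=\Big(g\bmod\frac{p-1}2\Big),\qquad n_p=2+\frac{2(g-ph_p)}{p-1}.$$
Also $\dim S(\tau)=h+t-1\leq g/2-1$, since $(d-2)t\geq h$. So every irreducible component of $S_g$ of larger dimension lies in $P_g$.
\end{obs}

\section{The numbers}\label{s6}

Let $c(g)$ be the number of connected components of $S_g$, and let $i(g)$ be the number of irreducible components of $P_g$. We write $\rho=1+\sqrt2$.

\begin{teo}\label{t2}
As $g\to\infty$,
\begin{equation}\label{e5}
c(g)=\sum_p\frac1{p(p-1)}\binom{n_p+p-2}{p-2}+O\big(g^4\rho^{2\sqrt g}\big),
\end{equation}
where the sum is over the primes $5\leq p\leq2g+1$ with $n_p\geq0$. Moreover,
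$$c(g)=4^{(1+o(1))\sqrt{2g}},\qquad i(g)=\rho^{(2+o(1))\sqrt g}.$$
\end{teo}

Since $\rho^2=5.82\ldots$ and $4^{\sqrt2}=7.10\ldots$, \eqref{e5} is an asymptotic formula. The proportion of irreducible components of $S_g$ which meet another one tends to zero exponentially in $\sqrt g$.

For the proof we use the Delannoy numbers
$$D(a,b)=\sum_j\frac{(a+b-j)!}{j!\,(a-j)!\,(b-j)!},$$
which count the paths from $(0,0)$ to $(a,b)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$.

\begin{prop}\label{p8}
For integers $a,b\geq0$ we have $\binom{a+b}a\leq4^{\sqrt{ab}}$ and $D(a,b)\leq\rho^{2\sqrt{ab}}$.
\end{prop}

\begin{proof}
Assume $ab>0$. For $\kappa>0$ put $\lambda=\kappa\sqrt{b/a}$, $\mu=\kappa\sqrt{a/b}$, $w=e^{-\lambda}$ and $z=e^{-\mu}$, so that $w^az^b=e^{-2\kappa\sqrt{ab}}$. If $F$ is an entire power series with non-negative coefficients, then $F(\lambda)F(\mu)\geq F(\kappa)^2$ by the Cauchy-Schwarz inequality.

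For $F(x)=e^x-1$ and $\kappa=\log2$, this says $w+z\leq1$. Hence $\binom{a+b}aw^az^b\leq1$. For $F=\sinh$ and $\kappa=\log\rho$, it says $(1-w^2)(1-z^2)\geq4wz$, that is, $w+z+wz\leq1$. Then $D(a,b)w^az^b\leq1$, because this is the probability that a walk taking the three steps with probabilities $w$, $z$, $wz$, and otherwise stopping, reaches $(a,b)$.
\end{proof}

Call a datum \emph{special} if its type is not isolated, or if $m$ is invariant under some $u\neq1$.

\begin{prop}\label{p9}
There are $O(g^4\rho^{2\sqrt g})$ special data in genus $g$.
\end{prop}

\begin{proof}
There are $O(g)$ data with $p=2$. Fix an odd $p$ and put $s=p-1$. By \eqref{e1}, $m$ determines $h$, and we have $p\leq2g+1$ and $n+2h\leq2g/s+2$.

Suppose that (a) holds for $q$, or that (c) holds, in which case we put $q=p$. We may assume $q\leq2g+2$, because (a) for a prime $q>n$ implies (a) for $q=2$. Write $m_c=qk_c+e_c$ with $0\leq e_c<q$. In both cases $(q-1)r_q(m)\leq2h+2(q-1)$, by \eqref{e2} or because $r_p(m)=0$. Hence
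$$q\sum_c(k_c+e_c)=n+(q-1)r_q(m)\leq\frac{2g}s+2q .$$
So the $2s$ integers $k_c,e_c$ have sum at most $b+2$, where $b=\lfloor2g/(qs)\rfloor$. Such a vector is obtained from one with sum at most $b$ by adding at most two unit vectors, which costs a factor $(2s+1)^2$. For $q\geq3$, the number of vectors with sum at most $b$ is
$$\binom{2s+b}b\leq4^{\sqrt{4g/3}}\leq\rho^{2\sqrt g}.$$
For $q=2$ we have $e_c\leq1$, and the number is
$$\sum_j\binom sj\binom{s+b-j}s=D(s,b)\leq\rho^{2\sqrt g}.$$
Summing over $p$ and $q$ gives the stated bound.

In the remaining cases, which include (b), $m$ is invariant under some $u\neq1$. It is then determined by $u$ and by at most $s/2$ integers with sum at most $n/2\leq g/s+1$. For each $p$ and $u$, Prop.~\ref{p8} leaves at most $(s+1)4^{\sqrt{g/2}}$ possibilities.
\end{proof}

For the lower bounds we need primes for which $h_p$ has a prescribed size. Note that $2h_p=(p-1)\{2g/(p-1)\}$, where the braces denote the fractional part.

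\begin{prop}\label{p10}
Fix $x>0$ and $0\leq\theta<1$. As $g\to\infty$, there are primes $p=(x+o(1))\sqrt g$ with $\{2g/(p-1)\}=\theta+o(1)$.
\end{prop}

\begin{proof}
We use a special case of the equidistribution estimate of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite[\S1]{MRSTT}. If $W$ is a fixed smooth function on $\R/\Z$, $J\subset[P,2P]$ is an interval and $N=O(P^2)$, then
$$\sum_{p\in J}W(N/p)=\int_JW(N/t)\frac{dt}{\log t}+O\Big(\frac P{\log^2P}\Big).$$
Let $0<\varepsilon<\min(\theta,1-\theta)$. Take $N=2g$, $P=x\sqrt g$ and $J=[P,(1+\eta)P]$, with $\eta>0$ fixed. Let $W\geq0$ be nonzero and supported within $\varepsilon/2$ of $\theta-2/x^2$ modulo $1$. The variable $v=N/t$ runs over an interval of length comparable to $P$, and $|dv/dt|$ is comparable to $1$. So the integral is $\gg P/\log P$, and for large $g$ there is a prime $p\in J$ with $W(2g/p)>0$.

If $\eta$ is small enough, the difference $2g/(p-1)-2g/p=2g/(p(p-1))$ is within $\varepsilon/2$ of $2/x^2$. Then $\{2g/(p-1)\}$ is within $\varepsilon$ of $\theta$. We conclude for $\theta>0$ by letting $\varepsilon$ and $\eta$ tend to zero slowly with $g$. Letting $\theta$ also tend to zero slowly gives the case $\theta=0$.
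\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Averaging over the characters of $\F_p$ (compare \cite{Ll}), we see that the number of vectors $m$ with sum $n$ and $\sum c\,m_c=0$ is the coefficient of $z^n$ in
$$\frac1p\Big(\frac1{(1-z)^{p-1}}+(p-1)\frac{1-z}{1-z^p}\Big).$$
It equals $\frac1p\binom{n+p-2}{p-2}+O(1)$. A datum which is not special is isolated, has $(h,n)=(h_p,n_p)$, and its type consists of exactly $p-1$ data. So \eqref{e5} follows from Thm.~\ref{t1} and Prop.~\ref{p9}. The upper bound for $i(g)$ also follows from these two results.

Put $s=p-1$. Since $n_p\leq2g/s+2$, each binomial coefficient in \eqref{e5} is at most $(s+1)^24^{\sqrt{2g}}$. Now take $p$ from Prop.~\ref{p10} with $x=\sqrt2$ and $\theta=0$. Then $h_p=o(\sqrt g)$, so $p$ and $n_p$ are both asymptotic to $\sqrt{2g}$. By Stirling's formula this term of the sum is $4^{(1+o(1))\sqrt{2g}}$. This proves the estimate for $c(g)$.

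For the lower bound on $i(g)$, take $x=1$ and $\theta=1-1/\sqrt2$, and put $h=h_p$, $n=n_p$. Then $s\sim\sqrt g$, $2h\sim\theta s$ and $n\sim(2-\theta)s$. Let $j\in\{2h,2h+1\}$ have the parity of $n$. The number of vectors with sum $n-4$ and exactly $j$ odd entries is
$$\binom sj\binom{(n-4-j)/2+s-1}{s-1}.$$
Its logarithm is asymptotic to
$$s\big((2-\theta)\log(2-\theta)-\theta\log\theta-2(1-\theta)\log(1-\theta)\big)=2s\log\rho,$$
because $\theta(2-\theta)=(1-\theta)^2$ and $(2-\theta)/(1-\theta)=\rho$. By \eqref{e3}, we can add four labels $c,c,c',c'$ to each vector so that $\sum c\,m_c=0$. The result is a datum with $r_2(m)=j\leq2h+2$, and each type arises at most $s^3$ times. The corresponding loci lie in $P_g$ by Prop.~\ref{p3}, and for large $g$ they are distinct irreducible components by section~\ref{s2}.
\end{proof}

\section{The branch locus in Teichm\"uller space}\label{s7}

The preimage of $S_g$ in $T_g$ is the locally finite union of the sets $\fix(K)$, where $K\subset\Mod_g$ has prime order. If $K$ has type $\tau$, then $\fix(K)$ is a closed connected submanifold which maps onto $S(\tau)$ \cite{H}.

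\begin{teo}\label{t3}
Let $g\geq3$. The preimage of $P_g$ in $T_g$ is connected. The other connected components of the preimage of $S_g$ are the submanifolds $\fix(K)$ with $K$ of isolated type.
\end{teo}

The proof links involutions through finite subgroups. Leininger and Schleimer \cite{L-S} use the same device for another purpose.

\begin{proof}
If $K$ has isolated type, then $\fix(K)$ meets no other $\fix(K')$, by Prop.~\ref{p7}. Let $\iota$ be a hyperelliptic involution, and let $Z$ be the connected component containing $\fix(\iota)$. A chain of intersecting loci in $P_g$ lifts to a chain of intersecting fixed sets. Hence each $\fix(K)$ over $P_g$ lies in a translate of $Z$, and it remains to show that $\Mod_g$ preserves $Z$.

We realize $\iota$ on the curve $y^2=\prod_{j=1}^{g+1}(x^2-j^2)$. Its branch points divide the circle $\R\cup\{\infty\}$ into arcs. Take $2g$ consecutive arcs, beginning with $[-2,-1]$, $[-1,1]$, $[1,2]$. Their preimages form a chain of simple closed curves $\gamma_1,\dots,\gamma_{2g}$. The circle $|x|=5/2$ lifts to two curves $\gamma_0$ and $\iota(\gamma_0)$, which bound a regular neighborhood of $\gamma_1\cup\gamma_2\cup\gamma_3$. By Humphries' theorem \cite[Ch.~4]{F-M}, the Dehn twists about $\gamma_0,\dots,\gamma_{2g}$ generate $\Mod_g$.

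The twists about $\gamma_1,\dots,\gamma_{2g}$ commute with $\iota$, so they preserve $\fix(\iota)$ and $Z$. One of the two involutions $(x,y)\mapsto(-x,\pm y)$, say $\sigma$, preserves $\gamma_0$. The twist about $\gamma_0$ then preserves $\fix(\sigma)$. This set meets $\fix(\iota)$, so that twist also preserves $Z$.
\end{proof}

Together with \cite{BCI1}, this shows that for $g\geq3$ the branch locus in $T_g$ is connected exactly when $g=3,4,7,13,17,19,59$.

\section{Components of the singular locus of $\Mb_g$}\label{s8}

In this section $g\geq4$. Catanese \cite{Ca} found the irreducible components of the singular locus of $\Mb_g$. Costa, Izquierdo and Parlier \cite{CIP} showed that some one dimensional components of $S_g$ remain isolated in the closure of $S_g$. We will see that they become connected through the singular points which lie outside that closure.

A \emph{Lefschetz surface} is an $\F_p$-cover of $\P^1$ with three branch points. It gives three nodal curves:
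\begin{itemize}
\item[(L0)] the surface itself, where $p=2g+1$;
\item[(L1)] the surface with two fixed points identified, where $p=2g-1$;
\item[(L2)] the surface with its three fixed points glued to three points of a copy of $\P^1$, where $p=2g-3$.
\end{itemize}

\begin{teo}\label{t4}
The singular locus of $\Mb_g$ has exactly one connected component of positive dimension. Its isolated points are the curves {\rm(L0), (L1), (L2)} with exactly $p$ automorphisms. When the relevant $p$ is prime, their numbers are $\lfloor\frac{p-5}6\rfloor$, $\frac{p-3}2$ and $\lfloor\frac{p-5}6\rfloor$ respectively. In particular, the singular locus is connected if and only if none of $2g+1$, $2g-1$, $2g-3$ is prime. This first happens for $g=47$.
\end{teo}

We recall the local structure \cite{H-M,Ca}. Near a stable curve $C$, the space $\Mb_g$ is $\Def(C)/\aut(C)$. An \emph{elliptic tail} is a component of arithmetic genus one meeting the rest of $C$ in one point. The involutions of the tails are the only automorphisms which act on $\Def(C)$ as quasi-reflections. They generate a normal elementary abelian subgroup $R(C)$, and $[C]$ is singular exactly when $\aut(C)\neq R(C)$.

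We call an automorphism outside $R(C)$ \emph{good}. It stays good under small equivariant deformations. The curves having a tail with $j=0$ form an irreducible set of singular points of positive dimension. Let $Z$ be the connected component of the singular locus containing them.

\begin{prop}\label{p11}
If a good automorphism of $C$ is the identity on a component $B$ of positive genus of the normalization, then $[C]\in Z$.
\end{prop}

\begin{proof}
Let $B$ have genus $b$ and $k$ points over the nodes. Replace it by a variable member of $\Mb_{b,k}$. The automorphism persists, and it is good whenever that member is smooth. So we obtain an irreducible family of singular points, and some curve in it has a tail with $j=0$.
\end{proof}

\begin{prop}\label{p12}
Let $C$ have a good automorphism $\alpha$ of prime order $p$. Then $[C]\in Z$, or $p\geq5$ and the connected component of $[C]$ in the singular locus contains a curve {\rm(L0), (L1)} or {\rm(L2)} for this $p$.
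\end{prop}

\begin{proof}
All the changes we make keep $[C]$ in the same connected component. A free orbit of nodes can be smoothed equivariantly, and so can a node whose branches are exchanged by an involution. We may therefore assume that $\alpha$ fixes every point of the normalization over a node. Then $\alpha$ is the product of automorphisms $\alpha_D$, each acting on only one component $D$ of the normalization. One of them is good, and we replace $\alpha$ by it. Next we smooth all the nodes with no branch on $D$. By Prop.~\ref{p11}, we may assume that the other components are smooth rational curves, each attached to $D$ at three or more fixed points of $\alpha$.

Let $h$, $m$ and $n$ describe the action on $D$. By Nielsen's theorem, we can deform $D$ with its numbered fixed points to any other cover with the same invariants, and $\alpha$ stays good. We can also pass to any nodal limit of such covers.

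\smallskip\noindent
\emph{Case $h\geq1$.} Take a connected cover with invariants $h-1$ and $m$. It exists, since $n=0$ implies $C=D$ and $h\geq2$. Attach $p$ tails with $j=0$ along a free orbit. Smoothing these nodes gives a cover with the invariants of $D$. Hence $[C]\in Z$.

\smallskip\noindent
\emph{Case $h=0$, $p$ odd, $n\geq4$.} Among any three branch points there are two with labels $a,b$ such that $a+b\neq0$. Let $D_1$ be the cover of $\P^1$ with labels $a,b,-a-b$. Let $D_2$ be the cover with the remaining $n-2$ labels and the label $a+b$. Glue them at the two new fixed points. The rotations there are inverse to each other, so the node can be smoothed equivariantly, and $D$ degenerates to $D_1\cup D_2$. On the resulting curve $\alpha_{D_2}$ is good, since its order is odd. Apply Prop.~\ref{p11} with $B=D_1$.

\smallskip\noindent
\emph{Case $h=0$, $p=2$, $n\geq6$.} We degenerate in the same way, putting three of the original fixed points on $D_1$, which has genus one. If $C$ has nodes, we put one of their branches on $D_2$. If it has none, $D_2$ has genus $g-1$. In both cases $D_2$ does not give an elliptic tail. So $\alpha_{D_2}$ is good, and Prop.~\ref{p11} applies again.

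\smallskip\noindent
\emph{Case $h=0$, $p=2$, $n=4$.} Since $g\geq4$, the curve $C$ must be an elliptic curve $D$ attached to one $\P^1$ at its four $2$-torsion points. A translation of order two permutes these points by a double transposition, and an involution of $\P^1$ induces the same permutation. We get a good involution of $C$ which moves every node. It deforms to an involution of a smooth curve of genus $4$, to which the previous cases apply.

\smallskip
Stability excludes $h=0$, $n=2$. There remains $h=0$, $n=3$. Then $C$ is of the form (L0), (L1) or (L2), and $g\geq4$ gives $p\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $[C]$ be singular. The curves having a tail with $j=1728$ form an irreducible set of singular points which meets $Z$, so we may assume that $C$ has no such tail. We claim that $C$ has a good automorphism of prime order. This is clear unless $\aut(C)$ is a $2$-group. In that case take a good $\alpha$ with $\alpha^2\in R(C)$. Its square is the identity on each tail preserved by $\alpha$. The other tails are exchanged in pairs. For each pair on which $\alpha^2$ is not the identity, we multiply $\alpha$ by the involution of one of the two tails. The result is a good involution.

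By Prop.~\ref{p12}, it remains to consider a curve $C$ of the form (L0), (L1) or (L2), with $p\geq5$. It has no elliptic tails. Let $K$ be its group of order $p$. We claim that if $\aut(C)\neq K$, then $C$ has an automorphism of order $2$ or $3$, and so $[C]\in Z$ by Prop.~\ref{p12}. The normalizer of $K$, modulo $K$, acts faithfully on the three branch points, so the claim holds if this normalizer is larger than $K$. In cases (L1) and (L2), the automorphisms fixing every point over the nodes form a cyclic normal subgroup containing $K$, so $K$ is normal. In case (L0) with three distinct labels, we use Prop.~\ref{p4}. If two labels agree, Prop.~\ref{p2} gives an involution.

Now let $\aut(C)=K$. The pointed normalization has no equivariant deformations. The group $K$ acts nontrivially on the smoothing parameter of each node; in case (L1) this is because two of the three labels cannot have sum zero. So $K$ fixes only the origin of $\Def(C)$, and $[C]$ is an isolated singular point.

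To count these curves, note that there are $p-2$ ordered triples of labels up to a scalar. A permutation of the branch points lifts to the Lefschetz surface exactly when it fixes the class of the triple. Under all permutations there is one orbit of size $3$, one of size $2$ if $p\equiv1\pmod3$, and the other orbits are free \cite[\S2]{U}. This gives $\lfloor\frac{p-5}6\rfloor$ in cases (L0) and (L2). A given transposition fixes exactly one class, which gives $\frac{p-3}2$ in case (L1). These numbers are positive for $p\geq11$, and this proves the last assertion for $g\geq6$. For $g=4$ use (L1) with $p=7$, and for $g=5$ use (L0) with $p=11$.
\end{proof}

\section{Some special families}\label{s9}

\emph{Three and four branch points.} For $h=0$ we have $f_q(0)=2$ for every $q$. With $n=3$, the isolated types are Kulkarni's points \cite{K}. With $n=4$, they are those whose labels are distinct and not of the form $\{\pm a,\pm b\}$. This is the case $\kappa_6$ of \cite{U}; see also \cite{C-I}.

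\medskip
\emph{Cyclic groups of order $p^k$.} Let $p\geq5$, $k\geq2$ and $N=p^{k-1}$. The curve
$$y^p=x(x^N-1)^2$$
has $h=0$, $m_1=m_{-1}=1$ and $m_2=N$. We have $r_q(m)\geq3$ for every $q\neq p$, and (b) and (c) also fail. So its type is isolated. It has the automorphism $(x,y)\mapsto(\zeta^px,\zeta y)$, where $\zeta$ has order $p^k$. Thus cyclic $p$-groups of arbitrarily large order occur in Thm.~\ref{t1}.

\medskip
\emph{Quotients of positive genus.} Take $p=11$, $h=2$ and the seven labels $3,4,5,6,7,9,10$. Here $r_q(m)=7>2h+2$ for all $q$, and no $u\neq1$ preserves a set of seven labels. This gives a connected component of $S_{47}$ of dimension $10$.

\medskip
\emph{Genus $59$.} By Remark~\ref{r1}, an isolated type would have $59=h+dt$ with $d\geq h+2$ and $t\geq4h+1$. The only solution is $h=0$, $d=59$, and $2d+1=119$ is not prime. This recovers by hand the largest of the exceptional genera in \cite{BCI1}.

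\section{Appendix}\label{s10}

The table lists the isolated types for $3\leq g\leq12$. All of them have $h=0$. We write $(a_1,\dots,a_n)_p$ for the family $y^p=\prod(x-\lambda_i)^{a_i}$.

\begin{center}
\small
\begin{tabular}{|c|l|c|}
\hline
$g$ & isolated types & $c(g)$\\ \hline
$3,4,7$ & none & $1$\\ \hline
$5$ & $(1,2,8)_{11}$ & $2$\\ \hline
$6$ & $(1,2,10)_{13}$ & $2$\\ \hline
$8$ & $(1,2,14)_{17}$, $(1,3,13)_{17}$ & $3$\\ \hline
$9$ & $(1,1,2,4,6)_7$, $(1,1,3,4,5)_7$, $(1,2,16)_{19}$, $(1,3,15)_{19}$ & $5$\\ \hline
$10$ & $(1,1,2,2,2,3,4)_5$, $(1,2,2,2,2,2,4)_5$, $(1,2,3,5)_{11}$ & $4$\\ \hline
$11$ & $(1,2,20)_{23}$, $(1,3,19)_{23}$, $(1,4,18)_{23}$ & $4$\\ \hline
$12$ & $(1,1,1,2,3,6)_7$, $(1,1,1,2,4,5)_7$, & $5$\\
 & $(1,2,3,7)_{13}$, $(1,3,4,5)_{13}$ & \\ \hline
\end{tabular}
\end{center}

\end{document}
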